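\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Amenability from finitary codings]
{Amenability from finitary codings\\ of finitely dependent random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60G10; Secondary 37A35, 43A07, 60K35}
\keywords{Finitely dependent fields, finitary factors, coding radius,
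amenability, property A, invariant percolation, Bell inequalities}

\begin{abstract}
Spinka proved that every invariant finitely dependent field on an amenable
transitive graph is a finitary factor of an i.i.d.\ field, and he asked about
nonamenable graphs. We find the exact range of this theorem for standard Borel
alphabets: it holds for a transitive group of automorphisms if and only if the
closure of the group is amenable. The same criterion decides whether
finite-valued $1$-dependent fields can be coded with a common tail bound. In
particular, both statements fail on regular trees of degree at least three,
while Spinka's question has a positive answer on certain nonamenable graphs.
Without equivariance, the criterion becomes Yu's property A.

The negative results come from one invariant $1$-dependent field with values in
a Cantor set. It is a factor of an i.i.d.\ field, and in each of its codings the
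vertices with coding radius at most $r$ form clusters of diameter at most $4r$.
We also determine the worst-case tail of the coding radius up to constants.
Whether a single countable-valued field on a regular tree can fail to be
finitary is not decided here.
\end{abstract}
\maketitle

\section*{Contents}
\noindent
\begin{tabular}{rl}
  & Introduction and main results\\
1 & Kernels and percolation\\
2 & Codings generated by cell processes\\
3 & Random fields generated by sharing products along paths\\
4 & A hardest $1$-dependent field\\
5 & Some concrete examples\\
A & Appendix: Kernels and amenable groups\\
  & References
\end{tabular}

\section*{Introduction and main results}

A random field $X=(X_v)$ on the vertices of a graph is \emph{$k$-dependent} if
its restrictions to any two sets at distance greater than $k$ are independent.
It is \emph{finitely dependent} if this holds for some $k$. The obvious examples
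are \emph{block factors}, where $X_v$ is computed from i.i.d.\ variables in a
ball of fixed radius around $v$. The question whether there are others goes back
to Ibragimov and Linnik. After the work of Aaronson, Gilat, Keane and de Valk
\cite{AGKV}, it was answered by Burton, Goulet and Meester \cite{BGM}, who found
a stationary $1$-dependent process on $\ZZ$ which is not a block factor. The
proper colorings of Holroyd and Liggett \cite{HL} are further examples.

The answer changes if the radius of the ball may be random. One then speaks of a
\emph{finitary factor}. Following results on $\ZZ$ by Smorodinsky \cite{Smo} and
Holroyd \cite{Hol}, Spinka proved the following theorem
\cite[Theorem 1.1]{Spi}. If $\Gamma$ is a transitive group of automorphisms of
an amenable graph, then every countable-valued $\Gamma$-invariant finitely
dependent field is a finitary $\Gamma$-factor of an i.i.d.\ field. His
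construction bounds the radius $R$ without reference to the field. For
$1$-dependent fields on $\ZZ$ it gives $\PP(R>r)\le 8/r$.

The first open problem in \cite{Spi} asks whether the theorem holds on regular
trees and on other nonamenable transitive graphs. Particular finitely dependent
fields on such graphs are known to be finitary, for instance the colorings of
Tim\'ar \cite{Tim}. Spinka's general construction, however, needs percolations
with finite clusters and density close to one. For a closed transitive group,
invariant percolations of this kind exist exactly when the group is amenable
\cite[Theorem 5.1]{BLPS}.

In this paper we show that such percolations cannot be avoided. We construct a
$1$-dependent field for which every finitary coding produces them. This
determines the range of Spinka's theorem in two forms: for arbitrary alphabets,
and for finite alphabets with a common tail bound.

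Throughout, $G=(V,E)$ is a connected simple graph with at least one edge and
with degrees at most $D$, where $D\ge2$. Balls $B_r(v)$ and diameters refer to
the metric of $G$, so $|B_r(v)|\le D^{r+1}$. We fix an arbitrary subgroup
$\Gamma\subset\Aut(G)$, which may be trivial. Fields take their values in
standard Borel spaces.

A \emph{coding} of a field $X$ consists of an i.i.d.\ field $U$, the
\emph{source}, and a measurable map $\varphi$ such that $\varphi(U)$ has the law
of $X$. It is a \emph{$\Gamma$-coding} if $\varphi(\gamma U)=\gamma\varphi(U)$
almost surely for each $\gamma\in\Gamma$. The \emph{coding radius} $R_v$ is the
least $r$ for which the conditional law of $\varphi(U)_v$ given $U|_{B_r(v)}$ is
a point mass, and $R_v=\infty$ if there is no such $r$. The coding is
\emph{finitary} if all $R_v$ are almost surely finite. It is \emph{uniformly
finitary} if
\[
\lim_{r\to\infty}\ \sup_{v\in V}\PP(R_v>r)=0 .
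\]
For $\Gamma$-codings with $\Gamma$ transitive the two notions coincide. Our
definition of the radius is a permissive one, which strengthens the lower
bounds. Remark \ref{rem:strict} compares it with the definition in \cite{Spi}.

We write $\|\mu-\nu\|=\frac12\sum_x|\mu(x)-\nu(x)|$ for the total variation
distance.

\begin{Definition}\label{def:kernel}
A \emph{kernel of radius $r$} is a family $(\mu_v)_{v\in V}$, where $\mu_v$ is a
probability measure on $B_r(v)$ and $\mu_{\gamma v}=\gamma\mu_v$ for all
$\gamma\in\Gamma$. Its \emph{defect} is $\sup_{uv\in E}\|\mu_u-\mu_v\|$. We
denote by $\eps_\Gamma(r)$ the infimum of the defects of all kernels of radius
$r$.
\end{Definition}

Our main result identifies the decay of $\eps_\Gamma$ with three coding
properties.

\begin{Theorem}\label{thm:main}
The following assertions are equivalent:
\begin{enumerate}
\item[(a)] $\eps_\Gamma(r)\to0$ as $r\to\infty$;
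\item[(b)] for every $k$ there is a function $t_k(r)\to0$ such that every
$\Gamma$-invariant $k$-dependent field has a $\Gamma$-coding with
$\PP(R_v>r)\le t_k(r)$ for all $v$ and $r$;
\item[(c)] every $\Gamma$-invariant finitely dependent field has a uniformly
finitary $\Gamma$-coding;
\item[(d)] there is a function $t(r)\to0$ such that every finite-valued
$\Aut(G)$-invariant $1$-dependent field has a $\Gamma$-coding with
$\PP(R_v>r)\le t(r)$ for all $v$ and $r$.
\end{enumerate}
\end{Theorem}

The implication (a) $\Rightarrow$ (b) adapts Spinka's method. The main new
implications are (c) $\Rightarrow$ (a) and (d) $\Rightarrow$ (a).

For transitive $\Gamma$, condition (a) says that the closure $\overline\Gamma$
in $\Aut(G)$ is amenable, see Appendix \ref{app}. For trivial $\Gamma$, it is
the reformulation by Higson and Roe \cite{HR} of Yu's property A \cite{Yu}.
Hence we obtain:

\begin{Corollary}\label{cor:main}
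\begin{enumerate}
\item[(i)] Let $\Gamma$ be transitive. All $\Gamma$-invariant finitely dependent
fields have finitary $\Gamma$-codings if and only if $\overline\Gamma$ is
amenable.
\item[(ii)] All finitely dependent fields on $G$ have uniformly finitary codings
if and only if $G$ has property A.
\end{enumerate}
\end{Corollary}

A transitive graph is amenable exactly when $\overline\Gamma$ is amenable and
unimodular \cite{SW}. So (i) also covers some nonamenable graphs, among them the
grandparent graphs and the nonamenable Diestel--Leader graphs. On these graphs
it answers Spinka's question affirmatively.

A single field suffices to test condition (c).

\begin{Theorem}\label{thm:hardest}
There is an $\Aut(G)$-invariant $1$-dependent field $Z$, with values in a Cantor
set, which has the following properties.
\begin{enumerate}
\item[(i)] $Z$ has an $\Aut(G)$-coding.
\item[(ii)] In every coding of $Z$, equivariant or not, almost surely all
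connected components of $\{v: R_v\le r\}$ have diameter at most $4r$, for every
$r\ge0$.
\item[(iii)] Suppose that $Z$ has a finitary $\Gamma$-coding with radii $R_v$.
Then every $\Gamma$-invariant $1$-dependent field has a $\Gamma$-coding, from an
enlargement of the same source, with radii at most $5R_v+1$.
\end{enumerate}
\end{Theorem}

On the $d$-regular tree, for example, every automorphism-equivariant coding of
$Z$ satisfies
\[
\PP(R_v=\infty)\ \ge\ \frac{d-2}{2d-2}.
\]

The equivalence in Theorem \ref{thm:main} is quantitative. Put
\[
\tau_\Gamma(r):=\sup_X\ \inf_\varphi\ \sup_{v\in V}\PP(R_v>r).
\]
Here $X$ runs through the finite-valued $\Gamma$-invariant $1$-dependent fields,
$\varphi$ runs through the $\Gamma$-codings of $X$, and $\inf\emptyset:=1$.

\begin{Theorem}\label{thm:profile}
For all $r\ge0$ we have $\tau_\Gamma(r)\ge\frac12\,\eps_\Gamma(4r)$. If the
conditions of Theorem \ref{thm:main} hold, then also
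$\tau_\Gamma(3r+2)\le 2D\,\eps_\Gamma(r)$.
\end{Theorem}

These results leave part of Spinka's problem unanswered. He works with countable
alphabets, whereas the alphabet of $Z$ is uncountable. Our finite-valued
examples exclude a common tail bound, but each of them is a block factor. We
therefore do \emph{not} decide whether some countable-valued invariant finitely
dependent field on a regular tree has no equivariant finitary coding at all.
Since all our examples are factors of i.i.d.\ fields, they also have no bearing
on the question of Lyons \cite[Question 2.2]{Lyo} about factors which need not
be finitary.

The idea behind $Z$ is the following. Each vertex carries a random element of a
finite field. For each path, the product of the elements at its two ends is
split into additive shares, one for each vertex of the path. A set which misses
a vertex of the path sees only independent shares, and this makes the field
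$1$-dependent. If all vertices of a long path had small coding radius, then the
two ends would compute shares of the product without communicating. A Bell
inequality shows that this is very unlikely.

Section \ref{section:kernels} relates kernels to percolation. Section
\ref{section:cells} constructs codings and proves (a) $\Rightarrow$ (b). In
Section \ref{section:sharing} we introduce the finite-valued fields and prove
the main estimate, Proposition \ref{prop:path}. Section \ref{section:hardest}
completes the proofs of the three theorems, and Section \ref{section:examples}
applies them to specific graphs.

\section{Kernels and percolation}\label{section:kernels}

We need to pass from random sets to kernels and back. Both directions are
standard, and we include the proofs to fix the constants. For the corresponding
characterizations of amenability and of property A see \cite{BLPS} and
\cite{Ele}.

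The function $\eps_\Gamma$ is nonincreasing. The infimum defining it is
attained, because the kernels of radius $r$ form a compact set in the product
topology and the defect is lower semicontinuous.

\begin{Lemma}\label{lem:perc}
Let $\omega\subset V$ be a random set with $\Gamma$-invariant law whose
connected components almost surely have diameter at most $r$. Then
\[
\eps_\Gamma(r)\le 2\sup_{v\in V}\PP(v\notin\omega).
\]
\end{Lemma}

\begin{proof}
Let $C_v$ be the component of $v$ if $v\in\omega$, and let $C_v=\{v\}$
otherwise. Let $\mu_v$ be the expectation of the uniform measure on $C_v$. This
is a kernel of radius $r$. If two adjacent vertices $u,v$ lie in $\omega$, then
$C_u=C_v$. Hence $\|\mu_u-\mu_v\|\le\PP(u\notin\omega)+\PP(v\notin\omega)$.
\end{proof}

For the converse we use the coupling by exponential clocks, see \cite{AS}.

\begin{Lemma}\label{lem:centres}
Let $(\mu_v)$ be a kernel of radius $r$ and defect $\eps$, and let
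$(e_x)_{x\in V}$ be independent exponential variables of mean one. Let
$c(v)\in B_r(v)$ be the vertex $x$ which minimizes $e_x/\mu_v(x)$. Then
\[
\PP\big(c(u)\ne c(v)\big)\le 2\eps\dist(u,v)\qquad\text{for all }u,v\in V.
\]
\end{Lemma}

\begin{proof}
Put $\delta=\|\mu_u-\mu_v\|$, so that $\delta\le\eps\dist(u,v)$. Suppose that
both measures charge $x$, and let
\[
m_y=\max\Big\{\frac{\mu_u(y)}{\mu_u(x)},\frac{\mu_v(y)}{\mu_v(x)}\Big\}
\le\frac{\max\{\mu_u(y),\mu_v(y)\}}{\min\{\mu_u(x),\mu_v(x)\}} .
\]
Up to a null set, $c(u)=c(v)=x$ means that $e_y>m_ye_x$ for all $y\ne x$. Since
$m_x=1$, this event has probability
\[
\frac1{\sum_y m_y}\ \ge\ \frac{\min\{\mu_u(x),\mu_v(x)\}}{1+\delta}.
\]
Summing over $x$ gives $\PP(c(u)=c(v))\ge(1-\delta)/(1+\delta)\ge1-2\delta$.
\end{proof}

We call $c(v)$ the \emph{centre} of $v$. It is a $\Gamma$-equivariant function
of the clocks in $B_r(v)$.

\section{Codings generated by cell processes}\label{section:cells}

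Fix $k\ge1$. A \emph{$k$-path} is a sequence of vertices in which consecutive
terms have distance at most $k$. The \emph{$k$-components} of a set are defined
accordingly. Distinct $k$-components have distance greater than $k$.

The next definition and proposition are quantitative versions of Spinka's cell
processes and of his filling procedure \cite[Section 2]{Spi}.

\begin{Definition}\label{def:cells}
Let $U$ be an i.i.d.\ field, and let $(s_n)$ and $(\rho_n)$ be nondecreasing
sequences of nonnegative integers. A \emph{cell process of range $k$} is a
sequence of random sets $A_0\subset A_1\subset\cdots$, depending
$\Gamma$-equivariantly on $U$, such that almost surely
\begin{enumerate}
\item[(C1)] $\bigcup_nA_n=V$;
\item[(C2)] the event $\{v\in A_n\}$ is determined by $U|_{B_{s_n}(v)}$;
\item[(C3)] all $k$-components of $A_n$ have diameter at most $\rho_n$.
\end{enumerate}
\end{Definition}

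\begin{Proposition}\label{prop:fill}
Given a cell process of range $k$, every $\Gamma$-invariant $k$-dependent field
$X$ has a $\Gamma$-coding, from an enlargement of $U$, such that almost surely
\[
R_v\le\rho_n+k+s_n\qquad\text{whenever }v\in A_n .
\]
\end{Proposition}

\begin{proof}
Let $S$ be the alphabet of $X$. Consider a tuple $\mathbf v=(v_1,\dots,v_m)$ of
distinct vertices and a set $I\subset\{1,\dots,m\}$. Since $S$ is standard
Borel, conditional distributions can be sampled measurably. So there is a Borel
map
\[
f_{\mathbf v,I}\colon S^I\times[0,1]\to S^m
\]
which preserves the coordinates in $I$ and for which
$f_{\mathbf v,I}\big((X_{v_i})_{i\in I},\Theta\big)$ has the law of
$(X_{v_1},\dots,X_{v_m})$, where $\Theta$ is uniform and independent of $X$. By
the invariance of $X$ we may use the same map for all tuples in one
$\Gamma$-orbit.

Enlarge the source by independent uniform variables $O_v$ and $\Theta_{v,n}$,
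for $v\in V$ and $n\ge0$. Put $A_{-1}=\emptyset$. We define a field $Y$ on $A_n$
by recursion on $n$. Let $F$ be a $k$-component of $A_n$. List its vertices as
$\mathbf v=(v_1,\dots,v_m)$ in increasing order of $O$, let
$I=\{i: v_i\in A_{n-1}\}$, and set
\[
(Y_{v_1},\dots,Y_{v_m})
=f_{\mathbf v,I}\big((Y_{v_i})_{i\in I},\Theta_{v_1,n}\big).
\]
This leaves the values on $A_{n-1}$ unchanged. By (C1) it defines $Y$ on all of
$V$, and the construction is $\Gamma$-equivariant.

Condition on $U$ and $O$, so that the sets $A_n$ and all orderings are fixed. We
claim that $Y|_{A_n}$ has the law of $X|_{A_n}$. Assume this for $n-1$, and let
$F_1,F_2,\dots$ be the $k$-components of $A_n$. By $k$-dependence the
restrictions $X|_{F_j}$ are independent. Hence the restrictions
$Y|_{F_j\cap A_{n-1}}$ are independent and have the correct laws. They are
extended to the sets $F_j$ by means of distinct variables $\Theta_{v,n}$ which
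have not been used before. Therefore the $Y|_{F_j}$ are independent and have the
laws of the $X|_{F_j}$. This proves the claim. Every finite set lies in some
$A_n$, so $Y$ has the law of $X$.

Finally, let $v\in A_n$ have the $k$-component $F$. By (C3), $F$ is determined
by $A_n\cap B_{\rho_n+k}(v)$. The value $Y_v$ is computed from the sets
$F\cap A_j$ with $j\le n$ and from the variables $O$ and $\Theta$ on $F$. Now
(C2) gives the bound on $R_v$.
\end{proof}

We build cell processes directly from kernels. This requires neither
transitivity nor unimodularity.

\begin{Proposition}\label{prop:cells}
Suppose that $\eps_\Gamma(r)\to0$, and let $r_0\ge0$. There is a cell process of
range $k$, with $\rho_0=2r_0$ and $s_0=r_0+k$, such that
\[
\PP(v\notin A_n)\le2^{-n}\qquad\text{for all }v\in V\text{ and }n\ge1.
\]
If $k=1$, then in addition $\PP(v\notin A_0)\le2D\,\eps_\Gamma(r_0)$.
\end{Proposition}

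\begin{proof}
At stage $n$ we choose a kernel of some radius $r_n$ and an integer $\ell_n$.
With fresh clocks, let $c_n$ be the centre map of this kernel, and put
\[
I_n=\{v: c_n\text{ is constant on }B_{\ell_n}(v)\},
\qquad A_n=I_0\cup\dots\cup I_n .
\]
Then (C2) holds with $s_n=\max_{j\le n}(r_j+\ell_j)$.

At stage $0$ take $\ell_0=k$ and a kernel of radius $r_0$ with defect
$\eps_\Gamma(r_0)$. All vertices of a $k$-component of $A_0$ have the same
centre, so its diameter is at most $2r_0$. For $k=1$, Lemma \ref{lem:centres}
gives the asserted bound on $\PP(v\notin A_0)$.

At stage $n\ge1$ take $\ell_n=\rho_{n-1}+2k$ and a kernel whose defect $\eps$
satisfies $2\eps\,\ell_nD^{\ell_n+1}\le2^{-n}$. Lemma \ref{lem:centres} gives
$\PP(v\notin I_n)\le2^{-n}$, which also implies (C1).

It remains to prove (C3) with $\rho_n=2(r_n+\ell_n)$. Let $F$ be a $k$-component
of $A_n$. If $F$ does not meet $I_n$, it is a $k$-component of $A_{n-1}$ and we
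are done. Otherwise consider a $k$-path in $F$. Each stretch of it outside $I_n$
lies in one $k$-component of $A_{n-1}$. So successive visits of the path to
$I_n$ have distance at most $\rho_{n-1}+2k=\ell_n$, and hence they have the same
centre. It follows that $c_n$ takes a single value $x$ on $F\cap I_n$. For the
same reason every vertex of $F$ is within distance $\ell_n$ of $F\cap I_n$. Thus
$F\subset B_{r_n+\ell_n}(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, (a) $\Rightarrow$ (b)]
The two propositions give a $\Gamma$-coding with
$\PP(R_v>\rho_n+k+s_n)\le2^{-n}$ for all $n\ge1$. The numbers $\rho_n$ and $s_n$
do not depend on the field.
\end{proof}

\begin{Remark}\label{rem:strict}
In \cite{Spi} a coding commutes with $\Gamma$ everywhere, and each output must
be determined by finitely many digits of finitely many source variables. For
countable $S$ the coding just constructed can be chosen to satisfy this as well.
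Let $f_{\mathbf v,I}$ sample by dividing $[0,1]$ into intervals. Compute $Y_v$
at the first stage $n$ with $v\in A_n$. Output a fixed symbol if there is no
such stage or if the computation meets a tie. This rule is equivariant
everywhere. Almost surely its result is decided by finitely many strict
inequalities between continuous functions of finitely many uniform variables,
and hence by finitely many of their binary digits.
\end{Remark}

\section{Random fields generated by sharing products along paths}
\label{section:sharing}

Fix integers $N,L\ge1$ and a prime power $q$. Write $[N]=\{1,\dots,N\}$ and
\[
J=\{(w,i):\ w\in[N]^\ell,\ 1\le\ell\le L,\ 0\le i\le\ell\}.
\]
The elements of $V\times J$ are called \emph{slots}. We want to give different
paths disjoint sets of slots without destroying the symmetry of $G$. Random edge
labels achieve this for most paths.

Let $(\lambda_e)_{e\in E}$ be independent and uniform on $[N]$. A vertex is
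\emph{regular} if the edges incident to it have distinct labels. A \emph{route}
is a directed self-avoiding path $\pi=(v_0,\dots,v_\ell)$, with $1\le\ell\le L$,
all of whose vertices are regular. Its \emph{word} is
$w(\pi)=(\lambda_{v_0v_1},\dots,\lambda_{v_{\ell-1}v_\ell})$. We say that $\pi$
\emph{occupies} the slots $(v_i,w(\pi),i)$ for $0\le i\le\ell$.

\begin{Lemma}\label{lem:slots}
No slot is occupied by two different routes.
\end{Lemma}

\begin{proof}
Two routes occupying $(v,w,i)$ have the same word and the same $i$-th vertex. At
a regular vertex a label determines at most one edge. Following the word in both
directions from position $i$, we see that the routes coincide.
\end{proof}

\begin{Definition}\label{def:field}
Let $(x_v)_{v\in V}$ be independent and uniform on $\FF_q$, and independent of
$\lambda$. Given $\lambda$ and $x$, fill the slots with values
$y_v(w,i)\in\FF_q$ as follows. An unoccupied slot receives a uniform value. The
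slots of a route $(v_0,\dots,v_\ell)$ with word $w$ receive a uniformly chosen
solution of
\begin{equation}\label{eq:share}
\sum_{i=0}^{\ell}y_{v_i}(w,i)=x_{v_0}\,x_{v_\ell}.
\end{equation}
All these choices are independent. The field $X^{N,L,q}$ is defined by
\[
X^{N,L,q}_v=(x_v,y_v)\in\FF_q\times\FF_q^{\,J}.
\]
\end{Definition}

This makes sense by Lemma \ref{lem:slots}. The edge labels are not part of the
field.

\begin{Proposition}\label{prop:dependent}
The field $X^{N,L,q}$ is $\Aut(G)$-invariant and $1$-dependent. It has an
$\Aut(G)$-coding with $R_v\le L+2$.
\end{Proposition}

\begin{proof}
Invariance is clear from the definition. In a uniform solution of
\eqref{eq:share}, any proper subfamily of the summands is independent and
uniform. Let $A\subset V$. Given $\lambda$ and $x$, the slots at the vertices of
$A$ are therefore filled as in Definition \ref{def:field}, except that only the
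routes contained in $A$ impose an equation. These routes and their equations are
determined by $x|_A$ and the labels of the edges incident to $A$. Denote these
data by $W_A$.

Now suppose that $\dist(A,B)\ge2$. A route contained in $A\cup B$ is contained
in $A$ or in $B$. So the conditional law of $(y|_A,y|_B)$ given $\lambda$ and
$x$ is the product of a law depending only on $W_A$ and a law depending only on
$W_B$. No edge is incident to both sets, so $W_A$ and $W_B$ are independent.
Hence $(x,y)|_A$ and $(x,y)|_B$ are independent.

For the coding, give every vertex a uniform variable $O_v\in[0,1]$ and $D$
independent uniform residues modulo $N$. The vertex assigns its residues to its
incident edges, in increasing order of $O$ at the other endpoints. Label each
edge by the sum of the two residues it receives, read as an element of $[N]$.
Given $O$, these labels are independent and uniform. Let the source also contain
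$x_v$ and independent uniform values $z_v(w,i)\in\FF_q$. Put $y=z$, except that
in the first slot of each route we put
\[
y_{v_0}(w,0)=x_{v_0}x_{v_\ell}-\sum_{i=1}^\ell z_{v_i}(w,i).
\]
This rule is equivariant, has the required law, and inspects only $B_{L+2}(v)$.
\end{proof}

We turn to lower bounds which hold for all codings. The next lemma is a Bell
inequality for the equation $\alpha+\beta=\xi\eta$. It rests on the fact that
two distinct lines in $\FF_q^2$ have at most one common point.

\begin{Lemma}\label{lem:bell}
Let $U_1$ and $U_2$ be independent. Let the event $E_1$ and the $\FF_q$-valued
variables $\alpha,\xi$ be determined by $U_1$, and let $E_2,\beta,\eta$ likewise
be determined by $U_2$. Suppose that
\[
\PP(E_1,\ \xi=c)\le\frac1q\quad\text{and}\quad\PP(E_2,\ \eta=c)\le\frac1q
\qquad\text{for all }c\in\FF_q .
\]
Then the event $K=E_1\cap E_2\cap\{\alpha+\beta=\xi\eta\}$ satisfies
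$\PP(K)\le\sqrt{2/q}$.
\end{Lemma}

\begin{proof}
Let $U_1'$ be a copy of $U_1$ which is independent of $(U_1,U_2)$. A prime
indicates that $U_1$ is replaced by $U_1'$. By the Cauchy--Schwarz inequality,
\[
\PP(K)^2\le\EE\big[\PP(K\mid U_2)^2\big]=\PP(K\cap K').
\]
On $K\cap K'$ the events $E_1'$ and $E_2$ occur, and
$\alpha-\alpha'=(\xi-\xi')\eta$. Conditioning on $U_1$ shows that
$\PP(E_1',\ \xi'=\xi)\le1/q$. If $\xi'\ne\xi$, then $\eta$ must equal
$(\alpha-\alpha')/(\xi-\xi')$. Conditioning on $(U_1,U_1')$ shows that this
happens together with $E_2$ with probability at most $1/q$. Thus
$\PP(K\cap K')\le2/q$.
\end{proof}

Consider any coding of a field with alphabet $S$. On the event that the
conditional law of $\varphi(U)_v$ given $U|_{B_r(v)}$ is a point mass,
$\varphi(U)_v$ almost surely equals that point. In particular these events
increase with $r$, up to null sets. Hence there are measurable functions
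$\varphi_{v,r}$ of $U|_{B_r(v)}$, with values in $S\sqcup\{?\}$, such that almost
surely
\begin{equation}\label{eq:local}
\varphi_{v,r}=
\begin{cases}
\varphi(U)_v&\text{if }R_v\le r,\\
?&\text{if }R_v>r.
\end{cases}
\end{equation}

\begin{Proposition}\label{prop:path}
Let $(v_0,\dots,v_\ell)$ be a self-avoiding path with $\ell\le L$ and
$\dist(v_0,v_\ell)>4r$. Then every coding of $X^{N,L,q}$ satisfies
\begin{equation}\label{eq:path}
\PP\big(R_{v_i}\le r\text{ for }0\le i\le\ell\big)
\ \le\ \frac{(\ell+1)D^2}{N}+N^\ell\sqrt{\frac2q}\,.
\end{equation}
\end{Proposition}

\begin{proof}
A given vertex fails to be regular with probability at most $D^2/N$. So with
probability at least $1-(\ell+1)D^2/N$ our path is a route, and then
\eqref{eq:share} holds for some $w\in[N]^\ell$. This last event depends only on
the field. It therefore has the same probability for the output
$(x,y)=\varphi(U)$ of the coding. It remains to show, for each fixed $w$, that
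the event
\[
K_w=\{R_{v_i}\le r\text{ for all }i\}\cap
\Big\{\sum_iy_{v_i}(w,i)=x_{v_0}x_{v_\ell}\Big\}
\]
has probability at most $\sqrt{2/q}$.

The balls $B_r(v_0)$ and $B_r(v_\ell)$ are disjoint. Let $U_1$ and $U_2$ be the
restrictions of the source to these balls, and let $U_3$ be the rest of the
source. Put
\[
E_1=\{\varphi_{v_0,r}\ne\,?\},\qquad E_2=\{\varphi_{v_\ell,r}\ne\,?\}.
\]
Let $\xi$ and $\eta$ be the $x$-coordinates of $\varphi_{v_0,r}$ and
$\varphi_{v_\ell,r}$, and let $a_i$ be the $(w,i)$-coordinate of
$\varphi_{v_i,r}$. Here all coordinates of the symbol $?$ are read as $0$.

The pair $(E_1,\xi)$ depends only on $U_1$. By \eqref{eq:local},
\[
\PP(E_1,\ \xi=c)\le\PP(x_{v_0}=c)=1/q .
\]
The same holds for $(E_2,\eta)$ and $U_2$. These bounds are unaffected by
conditioning on $U_3$.

Since $\dist(v_0,v_\ell)>4r$, no ball $B_r(v_i)$ meets both $B_r(v_0)$ and
$B_r(v_\ell)$. Let $\alpha$ be the sum of those $a_i$ for which $B_r(v_i)$
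misses $B_r(v_\ell)$, and let $\beta$ be the sum of the others. Then $\alpha$ is
a function of $(U_1,U_3)$ and $\beta$ is a function of $(U_2,U_3)$. By
\eqref{eq:local}, up to a null set,
\[
K_w\subset E_1\cap E_2\cap\{\alpha+\beta=\xi\eta\}.
\]
Applying Lemma \ref{lem:bell} conditionally on $U_3$ gives
$\PP(K_w)\le\sqrt{2/q}$.
\end{proof}

\begin{Remark}
The ingredients of this section come from the study of nonlocality. For $q=2$
and two parties, the uniform solution of \eqref{eq:share} is the box of Popescu
and Rohrlich \cite{PR}. Versions with many parties appear in \cite{BP}. The
version over $\FF_q$ was studied in \cite{BM}, and its relation to point--line
incidences in \cite{BS}. That a Bell argument defeats communication over bounded
distances, once the parties are joined by long paths, was shown for graph states
in \cite{BCEEP} and used in \cite{BGK}. In our setting the inputs $x_v$ are
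produced by the coding itself, and the estimate must apply to very rare events.
Taking $q$ large deals with both points.
\end{Remark}

\section{A hardest $1$-dependent field}\label{section:hardest}

Let $X^{(1)},X^{(2)},\dots$ be independent fields, where $X^{(m)}$ has the law
of $X^{N,L,q}$ with $N=L=m$ and $q=2^m$. We define
\[
Z_v=\big(X^{(1)}_v,X^{(2)}_v,\dots\big).
\]
The alphabet is a countable product of finite sets, and so it is a Cantor set.

\begin{proof}[Proof of Theorem \ref{thm:hardest}]
Invariance and $1$-dependence pass to independent products. Running the codings
of Proposition \ref{prop:dependent} on independent sources proves (i).

(ii) A coding of $Z$ yields a coding of each $X^{(m)}$ whose radii are at most
$R_v$. Fix $r$ and a self-avoiding path $(v_0,\dots,v_\ell)$ with
$\dist(v_0,v_\ell)>4r$. For every $m\ge\ell$, Proposition \ref{prop:path} gives
\[
\PP\big(R_{v_i}\le r\text{ for all }i\big)
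\le\frac{(\ell+1)D^2}{m}+m^\ell\,2^{(1-m)/2}.
\]
Letting $m\to\infty$, we see that this probability is zero. There are only
countably many paths and radii. Hence, almost surely, no two vertices at
distance greater than $4r$ are connected within $\{v:R_v\le r\}$.

(iii) By (ii) and \eqref{eq:local}, the sets $A_n=\{v:R_v\le n\}$ form a cell
process of range $1$ with $s_n=n$ and $\rho_n=4n$. Proposition \ref{prop:fill}
gives a coding whose radius at $v$ is at most $5n+1$ whenever $R_v\le n$.
\end{proof}

\begin{Remark}
Each coordinate of $Z_v$ can be computed within a bounded radius. The
obstruction concerns the determination of the whole value $Z_v$ from a finite
ball. Under condition (a), Theorem \ref{thm:main} shows that this too is always
possible.
\end{Remark}

At a fixed scale one finite-valued field is enough.

\begin{Proposition}\label{prop:finite}
Let $r\ge0$ and $\delta>0$. There is a finite-valued $\Aut(G)$-invariant
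$1$-dependent field with the following property. For each of its
$\Gamma$-codings there is a random set $\omega$ with $\Gamma$-invariant law,
whose components have diameter at most $4r$, such that
\[
\PP(v\notin\omega)\le\PP(R_v>r)+\delta\qquad\text{for all }v\in V.
\]
\end{Proposition}

\begin{proof}
Let $\mathcal P_v$ be the set of self-avoiding paths which start at $v$ and end
at their first vertex outside $B_{4r}(v)$. Their lengths are at most
$L=D^{4r+1}$, and there are at most $M=D^{L+1}$ of them. Choose first $N$ and
then $q$ so large that
\begin{equation}\label{eq:choice}
M\Big(\frac{(L+1)D^2}{N}+N^L\sqrt{\frac2q}\,\Big)\le\delta ,
\end{equation}
and consider a $\Gamma$-coding of $X^{N,L,q}$.

Let $\omega$ consist of those $v$ with $R_v\le r$ whose component in
$\{u:R_u\le r\}$ is contained in $B_{4r}(v)$. Its law is $\Gamma$-invariant, and
its components have diameter at most $4r$. If $R_v\le r$ and $v\notin\omega$,
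then all vertices of some path in $\mathcal P_v$ have coding radius at most $r$.
By \eqref{eq:path} and \eqref{eq:choice} this has probability at most $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
By Lemma \ref{lem:perc}, every $\Gamma$-coding of the field in Proposition
\ref{prop:finite} satisfies
\begin{equation}\label{eq:lower}
\sup_{v\in V}\PP(R_v>r)\ge\tfrac12\,\eps_\Gamma(4r)-\delta .
\end{equation}
As $\delta$ is arbitrary, the lower bound follows. For the upper bound assume
(a), and apply Propositions \ref{prop:cells} and \ref{prop:fill} with $k=1$ and
$r_0=r$. Then $\rho_0+k+s_0=3r+2$, so that
\[
\PP(R_v>3r+2)\le\PP(v\notin A_0)\le2D\,\eps_\Gamma(r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We proved (a) $\Rightarrow$ (b) in Section \ref{section:cells}. Clearly (b)
implies both (c) and (d).

Assume (c), and take a uniformly finitary $\Gamma$-coding of $Z$. By Theorem
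\ref{thm:hardest}(ii), Lemma \ref{lem:perc} applies to $\omega=\{v:R_v\le r\}$.
It gives $\eps_\Gamma(4r)\le2\sup_v\PP(R_v>r)\to0$, which is (a).

Assume (d). Then \eqref{eq:lower} gives $\eps_\Gamma(4r)\le2t(r)+2\delta$ for
every $\delta>0$, and again (a) follows.
\end{proof}

\section{Some concrete examples}\label{section:examples}

For a finite set $F\subset V$, let $\partial F$ be the set of edges with exactly
one endpoint in $F$.

\begin{Example}[\emph{Unimodular graphs and regular trees}]\label{ex:tree}
Let $G$ be infinite and let $\Gamma$ be transitive with unimodular closure. Put
$h=\inf|\partial F|/|F|$, the infimum over nonempty finite sets. We recall the
mass transport argument of \cite{BLPS}. Let $\omega$ be an invariant random set
of density $p$ with finite components. Each $u\in\omega$ counts its neighbours
outside $\omega$ and spreads this amount of mass evenly over its component. The
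expected mass sent by a vertex is at most $D(1-p)$, and the expected mass
received is at least $hp$. By unimodularity the two are equal, so
\begin{equation}\label{eq:mtp}
1-p\ge\frac h{D+h}.
\end{equation}
Apply this to the sets in Theorem \ref{thm:hardest}(ii) and let $r\to\infty$.
Every $\Gamma$-coding of $Z$ then satisfies $\PP(R_v=\infty)\ge h/(D+h)$. On the
$d$-regular tree we have $h=d-2$ and $D=d$, which gives the bound stated in the
introduction.
\end{Example}

\begin{Example}[\emph{Finite alphabets on a tree}]
Let $G$ be the $d$-regular tree with $d\ge3$, and let $\Gamma=\Aut(G)$. In the
proof of Proposition \ref{prop:finite} we may take $L=4r+1$ and $M=d^L$. For
fixed $d$ and $\delta$, condition \eqref{eq:choice} can then be met with
$\log N=O(r)$ and $\log q=O(r^2)$. The alphabet has $q^{1+|J|}$ letters, where
$|J|\le L(L+1)N^L$. By \eqref{eq:mtp} we obtain an invariant $1$-dependent field
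with at most $\exp\exp(O(r^2))$ letters, all of whose $\Gamma$-codings satisfy
\[
\PP(R_v>r)\ge\frac{d-2}{2d-2}-\delta .
\]
\end{Example}

\begin{Example}[\emph{Nonamenable graphs with a positive answer}]
Fix an end of the $d$-regular tree, $d\ge3$, and join each vertex to its
grandparent. The resulting graph is transitive and nonamenable. Its automorphism
group is the stabilizer of the end, see \cite{LP}. Let $\mu_v$ be uniform on $v$
and its first $r$ ancestors. This kernel has defect at most $2/(r+1)$. Hence
every automorphism-invariant finitely dependent field on the grandparent graph
has an equivariant finitary coding.

The same holds on the Diestel--Leader graphs $\mathrm{DL}(a,b)$ with
$2\le a<b$. They are nonamenable and have amenable automorphism groups
\cite{BNW}. By Remark \ref{rem:strict}, for countable alphabets these codings
are finitary in the exact sense of \cite{Spi}.
\end{Example}

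\begin{Example}[\emph{Cayley graphs}]
Let $G$ be a Cayley graph of a finitely generated group $\Gamma$. By the proof
of Theorem \ref{thm:main}, the field $Z$ has a finitary $\Gamma$-coding if and
only if $\Gamma$ is amenable. It has a uniformly finitary coding, with no
equivariance required, if and only if $G$ has property A. The latter is
equivalent to exactness of $\Gamma$ \cite{Oza}. Nonabelian free groups have the
second property but not the first. The non-exact groups of \cite{Osa} have
neither.
\end{Example}

\begin{Example}[\emph{Lattices}]
On an infinite graph $\eps_\Gamma(r)\ge1/(2r+1)$, since the measures at two
vertices of distance $2r+1$ have disjoint supports. On $\ZZ^d$ the uniform
measures on balls have defect $O(1/r)$. By Theorem \ref{thm:profile},
$\tau_\Gamma(r)$ is of exact order $1/r$ for every group $\Gamma$ of lattice
automorphisms. So Spinka's bound $8/r$ on $\ZZ$ has the best order possible for
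a bound which does not depend on the field.
\end{Example}

\begin{Example}[\emph{Finite expanders}]
Let $G$ be finite, and suppose that $|\partial F|\ge h|F|$ whenever
$|F|\le|V|/2$. Let $D^{4r+1}\le|V|/2$, and consider any coding of $Z$. By
Theorem \ref{thm:hardest}(ii), each component of $\{v:R_v\le r\}$ has at most
$|V|/2$ vertices. Its boundary edges end in the set $B=\{v:R_v>r\}$, so that
$h(|V|-|B|)\le D|B|$. Almost surely, therefore, a proportion at least $h/(D+h)$
of the vertices have coding radius greater than $r$, and $r$ may be taken of
order $\log|V|$.
\end{Example}

\appendix
\section{Kernels and amenable groups}\label{app}

We give the standard argument which identifies condition (a) in the transitive
case. Equip $\Aut(G)$ with the topology of pointwise convergence and let
$H=\overline\Gamma$. This group is locally compact, and the stabilizer $H_o$ of
a vertex $o$ is compact and open. Normalize left Haar measure so that $H_o$ has
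measure one.

We use Reiter's criterion \cite{Pat}. The group $H$ is amenable if and only if,
for every compact $Q\subset H$ and every $\delta>0$, there is a probability
density $f\in L^1(H)$ with $\|hf-f\|_1\le\delta$ for all $h\in Q$. Here
$(hf)(g)=f(h^{-1}g)$.

\begin{Lemma}
Let $\Gamma$ be transitive. Then $\eps_\Gamma(r)\to0$ if and only if $H$ is
amenable.
\end{Lemma}

\begin{proof}
Each element of $H$ agrees on any finite set with an element of $\Gamma$, so all
kernels are $H$-equivariant. For each $v$, the set $H_{o,v}=\{g\in H:go=v\}$ is
a left coset of $H_o$ and has measure one.

Let $(\mu_v)$ be a kernel of defect $\eps$. Then $f(g)=\mu_o(go)$ is a
probability density, and $(hf)(g)=\mu_{ho}(go)$. Hence
\[
\|hf-f\|_1=2\|\mu_{ho}-\mu_o\|\le2\eps\dist(ho,o).
\]
Since $\dist(ho,o)$ is bounded on compact sets, $\eps_\Gamma(r)\to0$ implies
Reiter's criterion.

Conversely, let $H$ be amenable and let $\delta>0$. Apply the criterion to the
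compact set $Q=\{h:\dist(ho,o)\le1\}$. Push the density forward under
$g\mapsto go$ and approximate the result by a finitely supported measure. This
gives a probability measure $\nu$ on some ball $B_r(o)$ with
$\|h\nu-\nu\|\le\delta$ for all $h\in Q$. By left invariance of Haar measure,
\[
\mu_v=\int_{H_{o,v}}h\nu\;dh
\]
defines a kernel of radius $r$. It satisfies $\|\mu_v-\nu\|\le\delta$ for all
$v\in B_1(o)$. By transitivity its defect is at most $2\delta$.
\end{proof}

\end{document}
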